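\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemmA}{Lemma}
\renewcommand{\thelemmA}{\Alph{lemmA}}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Env}{\mathbf{E}}
\newcommand{\EV}{\mathbb{E}^{\mathrm{VRJP}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\title{Reinforced loop soup and the arboreal gas via Wilson's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Huang, Liu and Zeng identified the occupation field of the reinforced loop soup of integer intensity $k$ on a finite graph with the bosonic part of the $\mathrm{H}^{2k|2k}$-model. We extend their theorem to the fermionic part of the model and to all locally finite graphs. The tool is a form of Wilson's algorithm in which vertex reinforced walkers are started at arbitrary vertices and die at a rate inversely proportional to their local time. The erased loops form the reinforced loop soup and the remaining edges form a union of $k$ forests. Their joint law does not depend on the order of the starting points and satisfies an isomorphism theorem. For $k=1$, the forest is an arboreal gas given the loops, and on every Cayley graph it percolates exactly when the vertex reinforced jump process is transient.
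\end{abstract}

\maketitle

\section{Introduction}
In Symanzik's approach to Euclidean field theory~\cite{Sym}, a field is represented by a gas of loops. For the free field on a graph, Wilson's algorithm~\cite{Wil} represents the bosons and the fermions at once. The loops that it erases form the Poissonian loop soup, whose occupation field is a sum of squares of Gaussian free fields by Le Jan's isomorphism~\cite{LJ11,LJ24}. The edges that it keeps form the uniform spanning tree, which is described by free fermions. The output does not depend on the order of the starting points, and the algorithm can be run on infinite graphs~\cite{BLPS01}.

The $\mathrm{H}^{2|2}$-model~\cite{Zir,DSZ} is an interacting supersymmetric field theory whose associated walk is the Vertex Reinforced Jump Process (VRJP)~\cite{ST,BHS}. Sabot and Tarr\`es~\cite{ST} showed that the time-changed VRJP is a mixture of Markov processes. Mixing Poissonian loop soups of intensity $\alpha$ in the same way gives the reinforced loop soup $\LL_\alpha$ of~\cite{CLZ,CHLZ}. The main theorem of Chang, Huang, Liu and Zeng~\cite[Sections~6.1 and~7.2]{CHLZ}, whose case $k=1$ goes back to~\cite{CLZ}, states that on a finite graph
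\begin{equation}\label{eq:old}
 \EE\big[g(\widehat{\LL}_k)\big]=\big\langle g(|\phi|^2)\big\rangle,\qquad k=1,2,\dots
\end{equation}
Here $\widehat{\LL}_k$ is the occupation field and $\phi$ denotes the $2k$ bosonic coordinates of the $\mathrm{H}^{2k|2k}$-model. These authors construct $\LL_k$ from one long trajectory of the VRJP, discarding the portions spent in the tree already built. They prove a separate Kirchhoff formula for the resulting spanning tree. They also report that restarting the reinforced walk as in the classical algorithm destroys partial exchangeability~\cite[Section~6.3]{CHLZ}.

We show that restarts become possible once the walkers are killed at a suitable rate. The spanning tree is then replaced by a forest, and this forest supplies the fermionic half of~\eqref{eq:old}.

Forests are known to occur in hyperbolic sigma models. The \emph{arboreal gas} with weights $W$ gives each acyclic edge set $F$ a probability proportional to $\prod_{e\in F}W_e$. It is equivalent to the $\mathrm{H}^{0|2}$ and $\mathrm{H}^{2|4}$-models, by Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS} and Bauerschmidt, Crawford, Helmuth and Swan~\cite{BCHS}. Crawford~\cite{Cra} proved that the partition functions of the models with more fermions are polynomials in the weights. These polynomials appear below as the normalizing constants of conditional laws.

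\subsection{Main results}
We prove the following for every integer $k\geq1$.
\begin{enumerate}
\item An order-independent reinforced Wilson's algorithm. The algorithm of Section~\ref{sec:algo} splits all the steps of its walkers into a collection of loops $\LL$ and a multigraph $N$, which is a sum of $k$ forests. The law of $(\LL,N)$ is explicit and does not depend on where the walkers are started, and $\LL$ is the reinforced loop soup $\LL_k$. For $k=1$, the conditional law of $N$ given $\LL$ is the arboreal gas with weights $W_{ij}L_iL_j$, where the $L_i$ are the final local times (Theorem~\ref{th:main}).

\item A joint isomorphism theorem. Let $J_e$ count the crossings of the edge $e$ by the loops, and let $Q_{ij}$ be the nilpotent part of the inner product of the spins at $i$ and $j$. Then
\[
 \EE\Big[g(\widehat{\LL})\prod_e r_e^{J_e}s_e^{N_e}\Big]
 =\Big\langle g(|\phi|^2)\,e^{\sum_{e=(ij)}W_e((r_e-1)\phi_i\cdot\phi_j+(s_e-1)Q_{ij})}\Big\rangle
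\]
(Theorem~\ref{th:main}). The identity~\eqref{eq:old} is the case $r=s=1$.

\item Infinite graphs. On every connected locally finite graph, the algorithm can be rooted at infinity. It samples the limit of the wired finite-volume laws, and the isomorphism holds in this limit (Theorem~\ref{th:infinite}).

\item A percolation representation of the phase transition. For $k=1$, connection probabilities in the forest are explicit functionals of one VRJP (Theorem~\ref{th:connect}). On every unimodular transitive graph, and in particular on $\mathbb{Z}^d$,
\[
 \PP[\text{the tree of $x$ is infinite}]=\EV_x\big[1/L_x\big],
\]
where $L_x$ is the final local time of the VRJP at its starting point. So the forest percolates if and only if the VRJP is transient (Theorem~\ref{th:perco}).
\end{enumerate}
Non-integer intensities are obtained by thinning, and we show that they admit no multigraph expansion of the above type (Proposition~\ref{prop:alpha}). Without transitivity and unimodularity, we prove only the inequality $\geq$ in the last display.

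\subsection{Structure of the paper}
Section~\ref{sec:back} fixes notation and states the known results that we use. The algorithm is defined in Section~\ref{sec:algo}. Section~\ref{sec:cramer} contains the algebraic identity behind it, from which we deduce the isomorphism theorem in Section~\ref{sec:iso}. Sections~\ref{sec:infinite}, \ref{sec:forest} and~\ref{sec:alpha} treat infinite graphs, percolation and non-integer intensities.

\section{Backgrounds}\label{sec:back}

\subsection{Graphs and trajectories}
Up to the end of Section~\ref{sec:iso}, we work on a finite connected graph with vertex set $\widetilde V=V\cup\{\delta\}$, $V\neq\emptyset$, edge set $E$ and weights $W_e>0$. We put $W_{ij}=0$ if $(ij)\notin E$. For $n\in\mathbb{Z}_{\geq0}^E$ we write $W^n=\prod_eW_e^{n_e}$ and $\deg_n(i)=\sum_jn_{ij}$. For a path $\gamma$, we write $W^\gamma$ for the product of the weights of its edges.

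For $\beta\in\mathbb{R}^V$, let $H_\beta=(2\beta_i\one_{\{i=j\}}-W_{ij})_{i,j\in V}$. We only consider $\beta$ for which $H_\beta$ is positive definite. The inverse of its restriction to $U\subset V$ is denoted by $G_U$, and $G=G_V$.

A \emph{trajectory} $\omega$ is a nearest-neighbor path $(i_0,\dots,i_p)$ with holding times. It is \emph{resting} if it has a holding time at each of $i_0,\dots,i_p$, and \emph{arriving} if it stops at the instant when it reaches $i_p$. No time is ever spent at $\delta$, which can only be the last vertex of an arriving trajectory. Let $\widehat\omega_i$ be the total time spent at $i$. On trajectories of either kind, define
\[
 q(d\omega)=\prod_{b=1}^p\frac{W_{i_{b-1}i_b}}2\times(\text{Lebesgue measure on the holding times}),
 \qquad q^\beta=e^{-\beta\cdot\widehat\omega}q .
\]
By the path expansion of $G_U$, the trajectories from $i$ to $j$ inside $U$ have $q^\beta$-mass
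\begin{equation}\label{eq:mass}
 2G_U(i,j)\quad\text{(resting)},\qquad 2\beta_jG_U(i,j)\quad\text{(arriving)}.
\end{equation}

\subsection{Poissonian loop soup}
The loop measure $\mu^\beta$ is obtained by restricting $q^\beta$ to closed resting trajectories, dividing by the duration and forgetting the base point. Let $P^\beta_\alpha$ be the law of the Poisson process $\cL$ of intensity $\alpha\mu^\beta$. We write $\widehat\cL$ for its occupation field and $J_e$ for the total number of crossings of $e$, in either direction.

To \emph{cut} a closed resting trajectory based at $i$, split the time that it spends at $i$ by independent uniform stick-breaking. This divides the trajectory into a sequence of loops through $i$, and is the Poisson--Dirichlet$(0,1)$ decomposition.

\begin{lemmA}[Le Jan; see \cite{LJ11} and {\cite[Section~8.3]{LJ24}}]\label{lem:LJ}
\leavevmode
\begin{enumerate}
\item For $\lambda\in[0,\infty)^V$ and $r\in[0,1]^E$, the $P^\beta_\alpha$-expectation of $e^{-\lambda\cdot\widehat\cL}r^J$ equals
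\[
 \big(\det(2\beta-W)/\det(2\beta+2\lambda-rW)\big)^\alpha,
\]
where $(rW)_e=r_eW_e$ and the matrices are indexed by $V$.
\item Order $V$ arbitrarily, and let $U_i$ consist of $i$ and all later vertices. For each $i$, sample independently a closed resting trajectory based at $i$ inside $U_i$, with law proportional to $q^\beta$, and cut it. The resulting collection of loops has law $P^\beta_1$. Moreover $\prod_iG_{U_i}(i,i)=1/\det H_\beta$.
\item The non-constant loops through $x$ have $\mu^\beta$-mass $\log(2\beta_xG(x,x))$. For $y\neq x$, the loops through both $x$ and $y$ have mass $-\log\big(1-\frac{G(x,y)^2}{G(x,x)G(y,y)}\big)$.
\end{enumerate}
\end{lemmA}

By (1) and exponential tilting of Poisson processes, the measure
\begin{equation}\label{eq:reference}
 \mm_\alpha(d\cL)=(\det H_\beta)^{-\alpha}e^{\beta\cdot\widehat\cL}P^\beta_\alpha(d\cL)
\end{equation}
is unchanged when $\beta$ is increased. Hence it does not depend on $\beta$. It will be our reference measure.

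\subsection{Vertex Reinforced Jump Process and reinforced loop soup}
The VRJP $(Y_t)$ jumps from $i$ to $j$ at rate $W_{ij}L_j(t)$, where $L_j(t)=1+\int_0^t\one_{\{Y_\tau=j\}}d\tau$. Throughout the paper the variables $\ell$ and $L$ are related by
\[
 L_i=\sqrt{1+\ell_i}\quad(i\in V),\qquad L_\delta=1,
\]
and we put $W[L]_{ij}=W_{ij}L_iL_j$. Trajectories are always recorded in the time scale of~\cite{ST}: the holding time of a visit to $i$ is the increase of $\ell_i$ during that visit. Define
\[
 \Lambda(\ell)=\exp\Big(-\sum_{(ij)\in E}W_{ij}(L_iL_j-1)\Big)\prod_{i\in V}\frac1{L_i},
 \qquad \Psi_h(\ell)=\Lambda(\ell)\prod_{i\in V}L_i^{-h_i}\quad(h\in\mathbb{R}^V).
\]

\begin{lemmA}[Mixing measure, \cite{ST,STZ}]\label{lem:STZ}
The time-changed VRJP started at $\delta$ is a mixture of Markov processes with jump rates $\frac12W_{ij}e^{u_j-u_i}$, for a random field $u$. If $\beta_i=\frac12\sum_{j\in\widetilde V}W_{ij}e^{u_j-u_i}$ for $i\in V$, then $H_\beta$ is positive definite and $\Env[e^{-\beta\cdot\ell}]=\Lambda(\ell)$ for all $\ell\geq0$.
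\end{lemmA}

Here and below, $\Env$ is the expectation over this environment. Since $\Lambda$ is smooth at $0$, all moments of $\beta$ are finite. The factors $e^{u_j-u_i}$ cancel around a loop, so $\mu^\beta$ is the loop measure of the quenched process killed at $\delta$. The \emph{reinforced loop soup} $\LL_\alpha$ of~\cite{CLZ,CHLZ} therefore has law
\begin{equation}\label{eq:soup}
 \Env\big[P^\beta_\alpha(d\cL)\big]=\Env\big[(\det H_\beta)^\alpha e^{-\beta\cdot\widehat\cL}\big]\,\mm_\alpha(d\cL).
\end{equation}

\subsection{Supersymmetric hyperbolic sigma model}
The spin $v_i$ of the $\mathrm{H}^{2k|2k}$-model consists of $\phi_i\in\mathbb{R}^{2k}$, two vectors $\xi_i,\eta_i$ of $k$ Grassmann variables each, and $z_i=\sqrt{1+|\phi_i|^2+2\xi_i\cdot\eta_i}$. The inner product is
\[
 v_i\cdot v_j=\phi_i\cdot\phi_j+\xi_i\cdot\eta_j+\xi_j\cdot\eta_i-z_iz_j .
\]
With the pinning $\phi_\delta=\xi_\delta=\eta_\delta=0$, the expectation is
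\[
 \langle\mathcal O\rangle=\int\mathcal O\,\exp\Big(\sum_{(ij)\in E}W_{ij}(v_i\cdot v_j+1)\Big)\prod_{i\in V}\frac{d\phi_i\,d\xi_i\,d\eta_i}{(2\pi)^kz_i}.
\]
The Grassmann integral is performed first, and is normalized by $\int d\xi\,d\eta\,e^{-\sum_{i,j}B_{ij}\xi_i\cdot\eta_j}=(\det B)^k$. Put $\rho_i=\sqrt{1+|\phi_i|^2}$. The nilpotent part of $v_i\cdot v_j$ is
\[
 Q_{ij}=\xi_i\cdot\eta_j+\xi_j\cdot\eta_i-z_iz_j+\rho_i\rho_j .
\]

\section{Wilson's algorithm with reinforcement and killing}\label{sec:algo}

\subsection{Definition of the algorithm}
We begin with $k=1$. Initially only $\delta$ is covered. Start a VRJP at an uncovered vertex $v$, and kill it at rate $1/L_v$ whenever it is at $v$. If it reaches a covered vertex, add its loop erasure to the forest and cover the vertices of this path. If it dies, cover only $v$, which starts a new tree. Repeat, keeping the accumulated local times.

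For general $k$ we use $k$ colors. The state consists of local times $L_i$, integers $h_i$ for $i\in V$, and, for each color $a$, a set $A_a$ of covered vertices and a forest $F_a$ on $A_a$. Initially $L=1$, $h=0$, $A_a=\{\delta\}$ and $F_a=\emptyset$. A vertex is \emph{full} if it belongs to every $A_a$.
\begin{enumerate}
\item \emph{Birth.} If all vertices are full, stop. Otherwise choose a vertex $v$ that is not full, increase $h_v$ by one, and place a walker at $v$.
\item \emph{Run.} Choose a color $a$ that does not cover the position of the walker. While the walker is at $i$, the local time $L_i$ grows at unit speed, and the walker jumps to $j$ at rate $W_{ij}L_j$ and dies at rate $h_i/L_i$. The run ends when the walker dies or enters $A_a$. Let $\gamma$ be the chronological loop erasure of the run and let $w$ be its last vertex. Add the vertices of $\gamma$ to $A_a$ and its edges to $F_a$.
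\item \emph{Update.} If the walker has died, increase $h_w$ by one and go to (1). If it is alive and $w$ is not full, go to (2), where it continues in another color. If it is alive and $w$ is full, \emph{remove} it, decrease $h_w$ by one (unless $w=\delta$), and go to (1).
\end{enumerate}
The decrease in (3) serves only as bookkeeping, because no time is spent at a full vertex. At all other vertices $h_i\geq0$. Every run covers its starting point in a new color, so there are at most $k|V|$ runs.

The \emph{skeleton} $\sigma$ lists, for each run, its color, its path $\gamma$, and whether it ended by a death. The choices in (1) and (2) are made by a \emph{rule}, which is any deterministic function of the skeleton so far. The skeleton determines $h$ and the multigraph
\[
 N=\sum_{a=1}^k\one_{F_a}\in\mathbb{Z}_{\geq0}^E .
\]
Let $c(\sigma)$ be the product, over all deaths, of the value of $h_w$ just before the death.

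Consider a run in $U=V\setminus A_a$ with loop erasure $\gamma=(\gamma_0,\dots,\gamma_p)$. Splitting it at its last exits from $\gamma_0,\gamma_1,\dots$ decomposes it bijectively into the edges of $\gamma$ and one closed resting trajectory for each newly covered vertex $\gamma_b$. This trajectory is based at $\gamma_b$ and stays in $U\setminus\{\gamma_0,\dots,\gamma_{b-1}\}$. We cut all these \emph{erased trajectories} independently, and call the resulting collection of loops $\LL$. The final value of $\ell$ is then $\widehat\LL$.

\subsection{The law of the output}
Let $D_i=-2\,\partial/\partial\ell_i=-L_i^{-1}\partial/\partial L_i$. As a function of $L_i$, the product $L_i\Psi_h$ is proportional to $L_i^{-h_i}\exp(-L_i\sum_jW_{ij}L_j)$. This gives the identity on which the paper rests:
\begin{equation}\label{eq:key}
 D_i(L_i\Psi_h)=h_i\Psi_{h+\one_i}+\sum_{j\in\widetilde V}W_{ij}L_j\Psi_h .
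\end{equation}
For $h=0$, the next lemma is the usual formula for the density of a VRJP trajectory.

\begin{lemm}[Density of a run]\label{lem:run}
Let a walker move as in step \textup{(2)}, starting at $v$ with local times $\ell$. For a trajectory $\omega$ from $v$ to $w$, put $\ell'=\ell+\widehat\omega$. The probability that the walker begins with the arriving trajectory $\omega$, and the probability that it follows the resting trajectory $\omega$ and then dies, are respectively
\[
 \frac{L'_w\Psi_h(\ell')}{L_v\Psi_h(\ell)}\,q(d\omega)
 \qquad\text{and}\qquad
 \frac{h_w}2\,\frac{\Psi_{h+\one_w}(\ell')}{L_v\Psi_h(\ell)}\,q(d\omega).
\]
\end{lemm}
\begin{proof}
Since $d\ell_i=2L_i\,dL_i$, the rates in the time scale $\ell$ are $\frac12W_{ij}L_j/L_i$ for a jump and $h_i/(2L_i^2)$ for a death. By~\eqref{eq:key}, their sum is $-\partial_{\ell_i}\log(L_i\Psi_h)$. The probability that nothing happens during a stay at $i$ is therefore the ratio of the final to the initial value of $L_i\Psi_h$. Multiplying these ratios by the rates of the events that occur gives a telescoping product, equal to the stated densities.
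\end{proof}

\begin{lemm}[Joint law of the skeleton and the loops]\label{lem:law}
For every complete skeleton $\sigma$ allowed by the rule, with multigraph $n$,
\begin{equation}\label{eq:law}
 \PP[\sigma,\ \LL\in d\cL]=c(\sigma)\,W^n\,\Psi_{2k-\deg_n}(\widehat\cL)\,\mm_k(d\cL).
\end{equation}
The final value of $h$ is $2k-\deg_n$.
\end{lemm}
\begin{proof}
Let $\kappa_i$ be the number of colors covering $i$. We claim that, between runs, the vector $h-2\kappa+\deg_N$ on $V$ is the indicator of the position of the walker, and is zero if there is no walker. Births and removals preserve this property. A run from $v$ that arrives at $w$ adds $\one_v-\one_w$ to $2\kappa-\deg_N$. A run from $v$ that dies at $w$ adds $\one_v+\one_w$ to $2\kappa-\deg_N$ and $\one_w$ to $h$. This proves the claim and gives the final value of $h$.

Define
\begin{equation}\label{eq:Phi}
 \Phi=L_v\Psi_h\ \text{ if a walker is at }v,\qquad \Phi=\Psi_h\ \text{ if there is no walker}.
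\end{equation}
Births, removals and changes of color leave $\Phi$ unchanged, and its initial value is $\Lambda(0)=1$. By Lemma~\ref{lem:run}, the density of any initial part of the history, with respect to the product of the measures $q$, is therefore
\begin{equation}\label{eq:history}
 \Phi\cdot\prod_{\text{deaths}}\frac{h_w}2,
\end{equation}
where $\Phi$ is evaluated in the current state.

Now decompose the runs into edges and erased trajectories. Each edge and each death contributes a factor $\frac12$, and together there are $k|V|$ of them. So, on the event that the skeleton is $\sigma$, the erased trajectories $\omega_{i,a}$ have law
\[
 c(\sigma)\,W^n\,\Psi_{2k-\deg_n}\Big(\sum_{i,a}\widehat\omega_{i,a}\Big)\prod_{a=1}^k\prod_{i\in V}\frac{q(d\omega_{i,a})}2 .
\]
Here $\omega_{i,a}$ ranges over the closed resting trajectories at $i$ that avoid the vertices covered before $i$ in color $a$. By~\eqref{eq:mass} and Lemma~\ref{lem:LJ}(2), cutting maps $\prod_{a,i}\frac12q^\beta(d\omega_{i,a})$ to $(\det H_\beta)^{-k}P^\beta_k$, whatever the $k$ orders of covering are. Hence it maps $\prod_{a,i}\frac12q(d\omega_{i,a})$ to $\mm_k$.
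\end{proof}

\section{A Cramer formula for differential operators}\label{sec:cramer}
To compare~\eqref{eq:law} with~\eqref{eq:soup}, we must sum over skeletons. The operators $D_i$ commute, so for $U\subset V$ we may define
\[
 \cD_U=\det\big(D_i\one_{\{i=j\}}-W_{ij}\big)_{i,j\in U},\qquad \cD_\emptyset=1 .
\]
Differentiating under the expectation in Lemma~\ref{lem:STZ} gives
\begin{equation}\label{eq:moment}
 \cD_V^k\Lambda(\ell)=\Env\big[(\det H_\beta)^ke^{-\beta\cdot\ell}\big].
\end{equation}
One run of the algorithm corresponds to one application of Cramer's rule to~\eqref{eq:key}.

\begin{lemm}[Cramer formula]\label{lem:cramer}
For $v\in U\subset V$ and any $h$,
\[
 \cD_U(L_v\Psi_h)=\sum_{w\in U}\sum_{\gamma:v\to w}h_wW^\gamma\,\cD_{U\setminus\gamma}\Psi_{h+\one_w}
 +\sum_{w\in\widetilde V\setminus U}\sum_{\gamma:v\to w}W^\gamma\,\cD_{U\setminus\gamma}(L_w\Psi_h),
\]
where the paths $\gamma$ are self-avoiding and lie in $U$, except possibly for their last vertex.
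\end{lemm}
\begin{proof}
By~\eqref{eq:key}, the functions $f_j=L_j\Psi_h$ solve the linear system
\[
 D_if_i-\sum_{j\in U}W_{ij}f_j=h_i\Psi_{h+\one_i}+\sum_{w\in\widetilde V\setminus U}W_{iw}f_w,\qquad i\in U .
\]
Its matrix has entries in a commutative ring of operators. By the cycle expansion of cofactors, the $(v,i)$ entry of the adjugate matrix is $\sum_\gamma W^\gamma\cD_{U\setminus\gamma}$, summed over the self-avoiding paths from $v$ to $i$ in $U$. Apply this entry to the $i$-th equation and sum over $i$.
\end{proof}

Put $c_k(n)=\sum c(\sigma)$, summed over the complete skeletons with multigraph $n$ that the rule allows, and let $Z_k(W)=\sum_nc_k(n)W^n$.

\begin{lemm}[Sum over skeletons]\label{lem:sum}
We have
\begin{equation}\label{eq:sum}
 \cD_V^k\Lambda=\sum_nc_k(n)W^n\Psi_{2k-\deg_n}=\Psi_{2k}\,Z_k(W[L]).
\end{equation}
The numbers $c_k(n)$ do not depend on the rule. Moreover $c_1(n)=1$ if $n$ is the indicator of a forest, and $c_1(n)=0$ otherwise.
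\end{lemm}
\begin{proof}
To a partial skeleton $\sigma$, attach the function of $\ell$ given by
\[
 c(\sigma)\,W^{N}\prod_{a=1}^k\cD_{V\setminus A_a}\,\Phi,
\]
with $\Phi$ as in~\eqref{eq:Phi}. Births and removals do not change it. If the rule prescribes a run from $v$ in color $a$, apply Lemma~\ref{lem:cramer} to the factor $\cD_{V\setminus A_a}$, which commutes with the others. The function attached to $\sigma$ is then the sum of those attached to its extensions by one run. We start from $\cD_V^k\Lambda$ and, after at most $k|V|$ iterations, reach the complete skeletons, for which $h=2k-\deg_n$. This proves~\eqref{eq:sum}.

At $\ell=0$, equations~\eqref{eq:moment} and~\eqref{eq:sum} give $Z_k(W)=\Env[(\det H_\beta)^k]$ for all positive weights. The right side does not involve the rule, so neither do the coefficients of the polynomial $Z_k$.

Let $k=1$. During a run, $h$ equals $1$ at the birth site and $0$ at all other uncovered vertices. So the skeletons of nonzero weight are those in which every death occurs at the birth site of the walker, and they have weight one. Trees never merge, and each forest $F$ arises from exactly one such skeleton. Indeed, if the tree of $F$ containing the birth site has no covered vertex yet, the walker must die. Otherwise $\gamma$ must be the unique path in $F$ to the covered part of that tree.
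\end{proof}

The quantity $\Env[(\det H_\beta)^k]$ is the partition function of the $\mathrm{H}^{2|2k+2}$-model studied in~\cite{Cra}. For $k=1$, its expression as a sum over forests is due to~\cite{CJSSS,BCHS,Cra}.

\section{Isomorphism theorem for the reinforced loop soup and forests}\label{sec:iso}

\begin{theo}[Joint isomorphism theorem]\label{th:main}
Let $k\geq1$. For every rule the algorithm terminates almost surely, and the law of $(\LL,N)$ does not depend on the rule. Moreover:
\begin{enumerate}
\item $\LL$ is distributed as the reinforced loop soup $\LL_k$.
\item With $L_i=(1+\widehat\LL_i)^{1/2}$,
\[
 \PP[N=n\mid\LL]=\frac{c_k(n)\,W[L]^n}{Z_k(W[L])}.
\]
For $k=1$, this is the arboreal gas on $\widetilde V$ with weights $W_{ij}L_iL_j$.
\item For every bounded measurable $g$ and all $r,s\in[0,1]^E$,
\begin{equation}\label{eq:iso}
 \EE\big[g(\widehat\LL)\,r^Js^N\big]
 =\Big\langle g(|\phi|^2)\exp\Big(\sum_{e=(ij)\in E}W_e\big((r_e-1)\phi_i\cdot\phi_j+(s_e-1)Q_{ij}\big)\Big)\Big\rangle .
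\end{equation}
\end{enumerate}
\end{theo}

For $k=1$, write $\phi=(x,y)$ and $F=F_1$. Differentiating~\eqref{eq:iso} in $s$ at $r=s=1$ gives, for every $S\subset E$,
\[
 \EE\big[g(\widehat\LL)\one_{\{S\subset F\}}\big]=\Big\langle g(x^2+y^2)\prod_{e\in S}W_eQ_e\Big\rangle .
\]
This single formula contains the reinforced forms of both Le Jan's isomorphism and Kirchhoff's theorem.

\begin{proof}
Summing~\eqref{eq:law} over the skeletons with multigraph $n$ gives
\begin{equation}\label{eq:joint}
 \PP[N=n,\ \LL\in d\cL]=c_k(n)\,W[L]^n\,\Psi_{2k}(\widehat\cL)\,\mm_k(d\cL),
\end{equation}
where the event includes termination. By~\eqref{eq:sum} and~\eqref{eq:moment}, the sum of~\eqref{eq:joint} over $n$ is the probability measure~\eqref{eq:soup} with $\alpha=k$. Together with Lemma~\ref{lem:sum}, this proves termination, independence of the rule, (1) and (2).

For (3), we first integrate the fermions. For smooth $f$, Taylor's formula reads $f(\ell+2\xi\cdot\eta)=e^{-\sum_i\xi_i\cdot\eta_iD_i}f(\ell)$. Hence
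\[
 \int d\xi\,d\eta\;e^{\sum_{i,j\in V}W_{ij}\xi_i\cdot\eta_j}f(\ell+2\xi\cdot\eta)=\cD_V^kf(\ell).
\]
Take $f=\Lambda$ and $\ell=|\phi|^2$, so that $L=\rho$. Using~\eqref{eq:sum} and cancelling the factor $e^{-\sum W_{ij}(\rho_i\rho_j-1)}$, we get
\[
 \int d\xi\,d\eta\;e^{\sum_eW_eQ_e}\prod_{i\in V}\frac1{z_i}=Z_k(W[\rho])\prod_{i\in V}\rho_i^{-2k-1}.
\]
Both sides are polynomials in $W$, so we may replace $W$ by $sW$. Since $v_i\cdot v_j+1=\phi_i\cdot\phi_j+Q_{ij}-(\rho_i\rho_j-1)$, the right side of~\eqref{eq:iso} equals
\[
 \int\widetilde g(|\phi|^2)\,e^{\sum_{e=(ij)}r_eW_e\phi_i\cdot\phi_j}\frac{d\phi}{(2\pi)^{k|V|}},
 \qquad\text{where }\ \widetilde g=g\,\Psi_{2k}\,Z_k(sW[L]).
\]
By~\eqref{eq:joint}, the left side equals $\int\widetilde g(\widehat\cL)\,r^J\,\mm_k(d\cL)$. Both expressions integrate $\widetilde g$ against a positive measure on $[0,\infty)^V$. For all large $\beta$, both measures have Laplace transform $\det(2\beta-rW)^{-k}$: the first by Gaussian integration, and the second by~\eqref{eq:reference} and Lemma~\ref{lem:LJ}(1). So the two measures coincide.
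\end{proof}

\section{The algorithm rooted at infinity}\label{sec:infinite}
Now let $(V,E)$ be infinite, connected and locally finite, with arbitrary positive weights. Let $V_n\uparrow V$ be finite sets. We write $\PP_n$ and $\langle\cdot\rangle_n$ for the algorithm and the sigma model on the \emph{wired} graph, obtained by identifying $V\setminus V_n$ to a vertex $\delta$ and adding the weights of parallel edges.

\subsection{The loop soup in infinite volume}
For finitely supported $\ell$, the value of $\Lambda(\ell)$ is the same in all wired graphs containing the support. Hence, as in~\cite{SZ}, there is a field $(\beta_i)_{i\in V}$ whose restriction to each $V_n$ is the environment of the wired graph. Let $G=\lim_nG_{V_n}$, an increasing limit.

Run the algorithm with $k=1$ and the first birth at $x$. The killing gives $\PP_n[L_x>t]\leq1/t$. By Theorem~\ref{th:main}(1) and Lemma~\ref{lem:LJ}(1), $L_x^2-1$ is distributed as $2G_{V_n}(x,x)\mathcal E$, where $\mathcal E$ is an independent standard exponential variable. So $G$ is almost surely finite, and
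\begin{equation}\label{eq:tight}
 \text{the family }(G(x,x))_{x\in V}\text{ is tight.}
\end{equation}
Define $\LL_\alpha$ on $V$ as the Poisson process of intensity $\alpha\mu^\beta$, averaged over $\beta$. Its occupation field is finite, and each vertex lies on finitely many non-constant loops by Lemma~\ref{lem:LJ}(3). Its loops inside $V_n$ form the reinforced loop soup of the wired graph.

\subsection{Statement}
Fix an enumeration $x_1,x_2,\dots$ of $V$. We use the following rule, both on $V$ and on the wired graphs. The first $k$ \emph{rounds} offer a birth at $x_1$, the next $k$ rounds offer a birth at $x_2$, and so on. A round is skipped if its vertex is full, and each run takes the smallest available color.

On $V$, a walker may make infinitely many jumps. If it visits each vertex finitely often, an infinite run has a well-defined loop erasure, which we add to the forest of its color. The state at the end of the round is then well defined, and the next round begins.

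For $k=1$, call a tree of $F=F_1$ \emph{free} if a walker has died on it. On a wired graph, the free trees are those that do not contain $\delta$. We write $x\lr y$ if $x$ and $y$ lie in the same tree. On the infinite graph, $x\lr\delta$ means by definition that the tree of $x$ is not free. Such a tree contains the loop erasure of an infinite run, so it is infinite.

\begin{theo}[Infinite volume]\label{th:infinite}
Let $k\geq1$. Almost surely every walker visits each vertex finitely often, so the algorithm on $V$ defines a pair $(\LL,N)$. For every finite $K\subset V$, the joint law under $\PP_n$ of the loops meeting $K$ and of $(N_{ij})_{i,j\in K}$ converges in total variation to the corresponding law for this pair. For $k=1$, the convergence holds jointly with the events $\{x\lr\delta\}$ and $\{x\lr y\nlr\delta\}$ for $x,y\in K$.

In particular, the limit depends neither on the enumeration nor on $(V_n)$, and $\LL$ is distributed as $\LL_k$. If $g$ depends on finitely many coordinates and $r_e=s_e=1$ for all but finitely many $e$, then~\eqref{eq:iso} holds with $\langle\cdot\rangle=\lim_n\langle\cdot\rangle_n$.
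\end{theo}

The Markovian argument of~\cite{BLPS01} uses the same walks in all volumes. Here a walker feels the local times left far away by its predecessors, and these depend on $n$. We therefore need a uniform estimate.

\begin{lemm}[No return]\label{lem:return}
Let $K=\{x_1,\dots,x_m\}$. For finite $K'\supset K$, let $\cR(K,K')$ be the event that some walker born in $K$ leaves $K'$ and later reaches $K$. Then
\[
 \lim_{K'\uparrow V}\ \sup_{n:\,V_n\supset K'}\PP_n[\cR(K,K')]=0 .
\]
\end{lemm}
\begin{proof}
The walkers born in $K$ come first, and there are at most $km$ of them. During their lives $h$ can be positive only on $K$, so they can die only in $K$. The final local times on $K$ are tight under $\PP_n$, by Theorem~\ref{th:main}(1). It therefore suffices to treat, for fixed $p\leq km$ and $M<\infty$, the event $\cR_p$ that the $p$-th walker is the first to realize $\cR(K,K')$ and that $\ell\leq M$ on $K$ when it returns.

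On $\cR_p$, stop the algorithm at this return. Then revive, one after another, the earlier walkers that were removed outside $K\cup\{\delta\}$. Each of them continues as a VRJP without killing, with the current local times, until it reaches $K\cup\{\delta\}$. We obtain $p$ trajectories $\omega_1,\dots,\omega_p$ from $K$ to $K\cup\{\delta\}$. They determine the whole history, since the algorithm can be replayed from them.

At the time of the return, the density~\eqref{eq:history} is at most $C\Lambda(\ell)\prod_wL_w$, with one factor for each walker to be revived, $w$ being its position. Here and below, constants depend only on $k$, $m$ and $M$. By Lemma~\ref{lem:run} with $h=0$, a revival from $w$ to $w'$ multiplies the density by
\[
 \frac{L_{w'}\,\Lambda(\ell^{\mathrm{new}})}{L^{\mathrm{old}}_w\,\Lambda(\ell^{\mathrm{old}})}.
\]
Local times only increase, so $L_w^{\mathrm{old}}$ is at least the corresponding factor $L_w$ above. Also $L_{w'}\leq\sqrt{1+M}$. Put $\ell=\sum_b\widehat\omega_b$ and $\beta^+=\beta+\one_K$. On $\cR_p$, the density of $(\omega_1,\dots,\omega_p)$ with respect to $q^{\otimes p}$ is then at most
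\[
 C'\Lambda(\ell)\one_{\{\ell\leq M\text{ on }K\}}\leq C''\,\Env\big[e^{-\beta^+\cdot\ell}\big].
\]
Consequently
\begin{equation}\label{eq:XR}
 \PP_n[\cR_p]\leq C''\,\Env\big[X_n^{p-1}R\big].
\end{equation}
Here $X_n$ is the $q^{\beta^+}$-mass of all trajectories from $K$ to $K\cup\{\delta\}$ in the wired graph, and $R$ is the $q^{\beta^+}$-mass of the arriving trajectories in $V$ from $K$ to $K$ that leave $K'$.

Let $G^+$ denote Green functions for $\beta^+$. For finite $U\supset K$, $v\in K$ and $f=G^+_U(\cdot,v)$, we have $f_v=f\cdot H_{\beta^+}f\geq2f_v^2$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:half}
 G_U^+(v,w)\leq\tfrac12\qquad(v,w\in K),
\end{equation}
and the same bound holds for $U=V$. By~\eqref{eq:mass},
\[
 R=\sum_{v,w\in K}2\beta^+_w\,\big(G^+-G^+_{K'}\big)(v,w),
\]
which tends to $0$ in $L^2$ as $K'\uparrow V$, by dominated convergence.

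In view of~\eqref{eq:XR}, it remains to bound the moments of $X_n$ uniformly in $n$. By~\eqref{eq:mass} and~\eqref{eq:half}, the trajectories ending in $K$ contribute at most $m\sum_{w\in K}(1+\beta_w^+)$. Let $\psi$ be the mass of the trajectories from a given $v\in K$ to $\delta$. Run $j$ successive VRJPs from $v$ to $\delta$, without killing and with shared local times. By Lemma~\ref{lem:run}, their joint density with respect to $q^{\otimes j}$ is at least $\Lambda(\ell)L_v^{-j}$. Hence
\[
 \Env[\psi^j]\leq\int\Lambda(\ell)e^{-\ell_v}\,dq^{\otimes j}\leq\sup_{t\geq0}\,(1+t)^{j/2}e^{-t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:infinite}}
The \emph{state at a vertex} $i$ consists of $L_i$, $h_i$, the colors covering $i$, the edges by which the loop-erased paths leave $i$, and the erased trajectories that visit $i$. We prove the following by induction on $j$:
\begin{quote}
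The first $j$ rounds on $V$ are well defined. For each finite $K$, they can be coupled with those under $\PP_n$ so that, with probability tending to one, the states on $K$ agree and, if $k=1$, the free trees are identical.
\end{quote}
This is trivial for $j=0$. Assume it for $j-1$. The motion of a walker inside a finite set depends only on the state on this set and its neighbors. So for every finite set, the two walkers of round $j$ can be coupled to agree until they leave it, with probability tending to one. Two consequences follow for the walker on $V$. First, it cannot remain in a finite set forever, because the wired algorithm terminates. Second, if $K_1$ is an initial segment of the enumeration containing its birth site and $K_2\supset K_1$ is finite, it returns to $K_1$ after leaving $K_2$ with probability at most $\sup_n\PP_n[\cR(K_1,K_2)]$. By Lemma~\ref{lem:return}, it almost surely visits each vertex finitely often.

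Fix $K$ and $\varepsilon>0$. Choose an initial segment $K_1$ containing $K$ and the birth site, so large that with probability at least $1-\varepsilon$ it also contains the following finite sets for the algorithm on $V$:
\begin{itemize}
\item the range of the walker of round $j$, up to and including its last jump out of $K$;
\item the range of every walker of the first $j$ rounds that makes finitely many jumps.
\end{itemize}
Choose $K_2$ with $\sup_n\PP_n[\cR(K_1,K_2)]\leq\varepsilon$, and couple the two walkers until they leave $K_2$. Outside an event of probability $3\varepsilon+o(1)$, either their lives are finite and identical, or both leave $K_2$ and never return to $K_1$.

In the first case the claim is clear. In the second case, consider the loop-erased path of the current run when the walkers leave $K_2$. The vertices that were put on it no later than the last jump out of $K$ form an initial segment of this path, contained in $K_1$. They are never visited again. So this segment and its erased trajectories are final, and the states on $K$ agree at the end of the round. If $k=1$, the free trees built so far lie in $K_1$, so neither walker changes them. This completes the induction.

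After finitely many rounds $K$ is full. The loops meeting $K$ and the edges inside $K$ are then final. For $k=1$, so are the events $\{x\lr\delta\}$ and $\{x\lr y\nlr\delta\}$ for $x,y\in K$, because trees never merge. This proves the convergence. The wired laws do not depend on the enumeration, and the algorithm on $V$ does not involve $(V_n)$. The remaining assertions follow by passing to the limit in Theorem~\ref{th:main}.\qed

\section{Identities on the reinforced forest}\label{sec:forest}
In this section $k=1$. Under $\EV_x$, the process $Y$ is a VRJP without killing started at $x$. On a finite graph, $\zeta$ is its hitting time of $\delta$. On an infinite graph, $\zeta\leq\infty$ is the supremum of its jump times.

\subsection{Connection probabilities}
\begin{theo}[Connection formulas]\label{th:connect}
On a finite or infinite graph, for distinct $x,y\in V$,
\[
 \PP[x\lr\delta]=\EV_x\Big[\frac1{L_x(\zeta)}\Big],\qquad
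 \PP[x\lr y\nlr\delta]=\EV_x\Big[\int_0^\zeta\frac{\one_{\{Y_t=y\}}}{L_x(t)L_y(t)}\,dt\Big].
\]
\end{theo}
\begin{proof}
We may choose the first birth at $x$. Then $x\lr\delta$ exactly when the first walker survives. Given its trajectory without killing, this has probability $\exp(-\int dL_x/L_x)=1/L_x(\zeta)$.

If the first walker dies, choose the second birth at $y$. Then $x\lr y\nlr\delta$ exactly when the first walker dies and the second arrives at $x$. Concatenate the second trajectory with the first, and reverse time. This gives a resting trajectory $\omega$ from $x$ to $y$, and the correspondence is a bijection that preserves $q$. At this stage $h=\one_x+\one_y$, so~\eqref{eq:history} gives
\begin{equation}\label{eq:two}
 \PP[x\lr y\nlr\delta,\ d\omega]=\frac{\Lambda(\ell)}{2L_xL_y}\,q(d\omega),\qquad\ell=\widehat\omega .
\end{equation}
On the other hand, the computation in Lemma~\ref{lem:run} with $h=0$, together with $dt=d\ell_y/(2L_y)$, shows that for $f\geq0$
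\begin{equation}\label{eq:green}
 \EV_x\Big[\int_0^\zeta f(Y_{[0,t]})\one_{\{Y_t=y\}}\,dt\Big]=\frac12\int f(\omega)\Lambda(\widehat\omega)\,q(d\omega),
\end{equation}
where the last integral is over resting trajectories from $x$ to $y$. Take $f=1/(L_xL_y)$.
\end{proof}

\subsection{Percolation and transience}
Call the VRJP started at $x$ \emph{transient} if it has positive probability to visit $x$ only finitely often. This is equivalent to $\EV_x[1/L_x(\zeta)]>0$. Indeed, finitely many visits give $L_x(\zeta)<\infty$. Conversely, if the expectation is positive, the first walker survives with positive probability, and it visits $x$ finitely often by Theorem~\ref{th:infinite}. So on every graph, transience implies that $F$ has an infinite tree with positive probability. The converse requires control of the free trees.

\begin{theo}[Percolation is equivalent to transience]\label{th:perco}
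Suppose that a closed unimodular group of weight-preserving automorphisms acts transitively on the infinite graph. Then almost surely all free trees are finite. Consequently,
\[
 \PP[\text{the tree of $x$ is infinite}]=\EV_x\big[1/L_x(\zeta)\big],
\]
and this probability is positive if and only if the VRJP is transient.
\end{theo}

The theorem applies to all Cayley graphs with constant weights. On $\mathbb{Z}^d$ with $d\geq3$, the VRJP has a unique critical weight $W_c\in(0,\infty)$ separating recurrence from transience~\cite{ST,Pou}. Hence $W_c$ is also the percolation threshold of the reinforced forest.

The second step of the proof is the local modification argument of Burton and Keane~\cite{BK}; see~\cite{BCHS,HH} for its use with the arboreal gas. The third step uses the following result.

\begin{lemmA}[{\cite[Theorem~7.2]{BLPS99}}]\label{lem:BLPS}
Let $F'$ be a random subforest, not necessarily spanning, whose law is invariant under such a group. If $\EE[(\deg_{F'}(x)-2)\one_{\{x\in F'\}}]>0$, then with positive probability some tree of $F'$ has critical percolation probability $p_c<1$.
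\end{lemmA}
The hypothesis is usually stated for the infinite trees only. It follows from the one above, since finite trees contribute a non-positive amount by mass transport.

\begin{proof}[Proof of Theorem~\ref{th:perco}]
By Theorem~\ref{th:infinite}, the joint law of $\LL$, $F$ and the set of free trees is invariant. Suppose that a given vertex lies in an infinite free tree with probability $\theta>0$.

\smallskip
$\bullet$ \emph{With positive probability, there are at least three infinite free trees.} Let $\beta^+=\beta+\one_{\{x,y\}}$. By~\eqref{eq:two} and~\eqref{eq:mass}, for every $M$,
\[
 \PP[x\lr y\nlr\delta]\leq\PP[\widehat\LL_x>M]+\PP[\widehat\LL_y>M]+e^{2M}\,\Env[G^+(x,y)],
\]
and $G^+(x,y)\leq\min(\frac12,G(x,y))$ by~\eqref{eq:half}. The non-constant loops through $x$ have finite mass and each has finite range. So the mass of the loops through $x$ and $y$ tends to zero as $y\to\infty$. By Lemma~\ref{lem:LJ}(3) and~\eqref{eq:tight}, $G(x,y)\to0$ in probability. Hence $\PP[x\lr y\nlr\delta]\to0$ as the distance between $x$ and $y$ tends to infinity.

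Choose $m$ vertices so far apart that this probability is at most $1/m$ for each pair, and let $S$ count those that lie in infinite free trees. If there were almost surely at most two such trees, we would have $\theta^2m^2\leq\EE[S^2]\leq2(m+m)$. This fails for large $m$.

\smallskip
$\bullet$ \emph{With positive probability, some free tree has a vertex with three infinite branches.} Choose a finite connected set $B$ and $M<\infty$ such that, with probability $c>0$, three infinite free trees meet $B$ and $L\leq M$ on $B$ and its neighbors. Let $B'$ be any finite set containing $B$ and its neighbors. By Theorem~\ref{th:infinite}, for large $n$ the following has $\PP_n$-probability at least $c/2$: the same bound on $L$ holds, and three distinct free trees join $B$ to the complement of $B'$.

On this event, each of the three trees contains a path that avoids $B$ and joins a neighbor of $B$ to the complement of $B'$. Delete all edges of $F$ with an endpoint in $B$. Then insert a spanning tree of $B$, and three edges joining $B$ to the starting points of these paths. The result is a forest in which some vertex of $B$ lies in a free tree and has three branches that leave $B'$.

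This operation changes only edges with an endpoint in $B$, and their weights $W[L]_e$ lie in $[W_e,M^2W_e]$. By Theorem~\ref{th:main}(2), the resulting event has $\PP_n$-probability at least some $c'>0$ that depends on neither $B'$ nor $n$. Let $n\to\infty$ and then $B'\uparrow V$.

\smallskip
$\bullet$ \emph{Free trees grow too slowly for this.} Let $F'$ be the union of the bi-infinite self-avoiding paths in free trees. All its degrees are at least two. By the previous step and invariance, $\EE[(\deg_{F'}(x)-2)\one_{\{x\in F'\}}]>0$.

Call a vertex \emph{good} if the loops of $\LL$ through it have total duration at most $T$. This total duration is almost surely finite. So for large $T$, the restriction $F''$ of $F'$ to the good vertices still satisfies the hypothesis of Lemma~\ref{lem:BLPS}. Let $S_m$ be the number of vertices $y\neq x$ joined to $x$ by a path of $F''$ with at most $m$ vertices. The balls of a tree with $p_c<1$ grow exponentially, so $S_m/m\to\infty$ with positive probability.

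To bound the probability that a given $y$ is counted in $S_m$, choose the first two births at $x$ and $y$, as in~\eqref{eq:two}. Every loop produced by these two walkers meets the path from $x$ to $y$ in $F$. If $y$ is counted, $\omega$ therefore has duration $\sum_i\ell_i\leq mT$. Its duration in the original time scale is $\sum_i(L_i-1)\leq mT$. By~\eqref{eq:two} and~\eqref{eq:green},
\[
 \EE[S_m]\leq\sum_y\EV_x\Big[\int_0^{\zeta\wedge mT}\one_{\{Y_t=y\}}\,dt\Big]\leq mT .
\]
This contradicts Fatou's lemma. Hence $\theta=0$, and Theorem~\ref{th:connect} gives the formula.
\end{proof}

We do not know whether free trees are finite on every locally finite graph.

\section{Non-integer intensities}\label{sec:alpha}
Let $0<\alpha\leq k$. As in~\cite[Section~7.1]{CHLZ}, keeping each loop of $\LL$ independently with probability $\alpha/k$ produces $\LL_\alpha$. By Theorem~\ref{th:infinite}, this now applies to infinite graphs as well. We close by showing that an expansion over multigraphs as in~\eqref{eq:joint} exists only for integer intensities.

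\begin{prop}[Optimality of the range]\label{prop:alpha}
On a finite graph, put $Z_\alpha(W)=\Env[(\det H_\beta)^\alpha]$ for $\alpha>0$. The law of $\LL_\alpha$ is
\[
 Z_\alpha(W[L])\,\Psi_{2\alpha}(\widehat\cL)\,\mm_\alpha(d\cL).
\]
There are coefficients $c(n)\geq0$, $n\in\mathbb{Z}_{\geq0}^E$, with $Z_\alpha(W)=\sum_nc(n)W^n$ for all positive weights if and only if $\alpha$ is an integer.
\end{prop}
\begin{proof}
Tilt the law of $\beta$ by $e^{-\beta\cdot\ell}/\Lambda(\ell)$. The field $(L_i^2\beta_i)$ then has Laplace transform $\lambda\mapsto\Lambda(\ell+L^2\lambda)/\Lambda(\ell)$, which is the function $\Lambda$ for the weights $W[L]$. Since $\det(2L^2\beta-W[L])=\det H_\beta\prod_iL_i^2$, the first assertion follows from~\eqref{eq:soup}.

For integer $\alpha$ the coefficients are those of Lemma~\ref{lem:sum}. Conversely, let $i$ be a neighbor of $\delta$, and increase $W_{i\delta}$ by a positive integer $t$. This multiplies $\Lambda$ by $e^{-t(L_i-1)}$. Equivalently, it adds to $2\beta_i$ an independent sum $\tau_t$ of $t$ independent inverse Gaussian variables of mean one. The determinant becomes $\det H_\beta+\tau_t\Delta$, where $\Delta>0$ is the principal minor of $H_\beta$ on $V\setminus\{i\}$. All these variables have moments of every order, so the law of large numbers gives $t^{-\alpha}Z_\alpha\to\Env[\Delta^\alpha]\in(0,\infty)$. A power series in $W_{i\delta}$ with non-negative coefficients and this growth is a polynomial of degree $\alpha$.
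\end{proof}

\end{document}
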